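\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short construction of regular wavelets]{A short construction of regular orthonormal wavelets in spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

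\begin{document}

\begin{abstract}
We give a short, deterministic proof of the theorem of Auscher and Hyt\"onen that every space of homogeneous type carries an orthonormal basis of H\"older-continuous wavelets. Random dyadic cubes are replaced by iterated interpolation. The inversion of infinite Gram matrices is replaced by a local correction of a partition of unity, followed by one reflection. Since every step is local, the wavelets have bounded support, and not only exponential decay.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is a short proof of the theorem of Auscher and Hyt\"onen \cite[Theorem 7.1]{AH} on wavelets in an arbitrary space of homogeneous type $(X,d,\mu)$. Let $\X^k\subseteq\X^{k+1}$ be point sets which are $\delta^k$-separated and, up to a constant, $\delta^k$-dense in $X$. Their theorem provides an orthonormal basis of $L^2(\mu)$ (modulo constants if $X$ is bounded) made of functions $\psi^k_\beta$, $\beta\in\X^{k+1}\setminus\X^k$, which have mean zero, are H\"older-continuous on the scale $\delta^k$, and satisfy
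\begin{equation*}
  \abs{\psi^k_\beta(x)}\leq\frac{C}{\sqrt{\mu(B(\beta,\delta^k))}}\exp\big(-\gamma(\delta^{-k}d(x,\beta))^a\big)
\end{equation*}
for some $\gamma>0$ and an explicit $a\in(0,1]$. We gain on two counts.

First, the argument is elementary. It involves no dyadic cubes, no probability, and no inverses or square roots of infinite matrices. Beyond textbook measure theory and Hilbert space theory, we quote only Frink's metrization lemma, and this only when $d$ is not a metric.

Second, the conclusion is stronger under the same hypotheses. In Theorem~\ref{thm:main} we obtain
\begin{equation*}
  \abs{\psi^k_\beta(x)}\leq\frac{C}{\sqrt{\mu(B(\beta,\delta^k))}}\,1_{B(\beta,C\delta^k)}(x),
\end{equation*}
as for the wavelets of Daubechies \cite{Dau} on the line. The existence of such a basis is left open in the introduction of \cite{AH}, and we know of no earlier solution.

Let us recall the existing approach. In \cite{AH}, one randomizes a system of dyadic cubes, estimates the probability that a point falls near a boundary, and defines splines as the expected indicators of the cubes. The wavelets then come from the inverse of one infinite Gram matrix and the inverse square root of another. This requires off-diagonal estimates for both, and it is the source of the exponential tails. Hyt\"onen and Tapiola \cite{HT} found a simpler randomization in metric spaces, which they fed into the same orthogonalization. Random cubes are also the basis of the later account \cite{AB} and of the recent splines in \cite[Appendix C]{Div}. From \cite{AH} we keep the nested point sets and the plan of passing through interpolating, refinable splines. From \cite{HT} we take the observation that the H\"older exponent approaches $1$ as $\delta\to0$.

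Our main idea is best seen on $\R$. The integer translates of $h(x)=(1-\abs{x})_+$ interpolate and sum to $1$, but two neighbours have inner product $\frac16$. Take a Lipschitz function $f$, supported in $[0,1]$ and orthogonal to the affine functions, with $\int f^2=\frac16$, and set
\begin{equation*}
  u(x):=h(x)+f(x)-f(x+1).
\end{equation*}
The translates of $u$ still interpolate and sum to $1$, and now they are orthonormal. We shall do the same in $X$: whenever two members of a partition of unity overlap, we add a function to one and subtract it from the other. Near an isolated point there may be no room for such a function. We therefore allow overlaps only along long chains of close points, where room is found by counting dimensions.

The other ingredients are classical devices. Partitions of unity are made refinable by interpolatory subdivision, as in Deslauriers--Dubuc \cite{DD} and, for irregular point sets, Sweldens \cite{Sw}. The wavelets come from a Householder reflection, a tool used for Euclidean wavelets by Jia--Micchelli \cite{JM}; see also \cite{LLS}. The correction above has a relative on the line in the work of Donovan--Geronimo--Hardin \cite{DGH}, who reach orthogonality by adjoining local functions to a spline space.

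\subsection*{About notation}
We write $B(x,r):=\{y:d(x,y)<r\}$ and $V(x,r):=\mu(B(x,r))$, and $\Lip f$ is the Lipschitz constant of $f$. The signs $\lesssim$ and $\eqsim$ denote one- and two-sided bounds up to a constant $C$, which may vary. All functions that we construct are real.

\section{Preliminaries on points and partitions of unity}\label{sec:prelim}

\subsection*{General assumptions}
A space of homogeneous type \cite{CW} is a set $X$ with a quasi-distance $d$ and a doubling measure $\mu$. Thus $d\geq0$ is symmetric and vanishes exactly on the diagonal, and
\begin{equation*}
  d(x,y)\leq A_0\big(d(x,z)+d(z,y)\big),\qquad 0<V(x,2r)\leq C_\mu V(x,r)<\infty,
\end{equation*}
with $A_0\geq1$. As in \cite{AH,AH2}, $\mu$ is defined on the Borel sets, and these include the balls. Doubling gives $V(x,r)\eqsim V(y,r')$ whenever $d(x,y)\lesssim r\eqsim r'$, which we use without comment.

\subsection*{Dyadic points}
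Let $0<\delta<1\leq A$. We work with any sets $\X^k\subseteq X$, $k\in\Z$, such that
\begin{equation}\label{eq:nets}
  \X^k\subseteq\X^{k+1},\qquad d(\alpha,\beta)\geq\delta^k\quad(\alpha\neq\beta\text{ in }\X^k),\qquad d(x,\X^k)<A\delta^k\quad(x\in X),
\end{equation}
and we put $\Y^k:=\X^{k+1}\setminus\X^k$. The sets of \cite{AH} are of this kind. There $\X^0$ is a maximal $1$-separated set, which is successively enlarged (for $k>0$) or thinned (for $k<0$) to maximal $\delta^k$-separated sets. For $\delta\leq1/(2A_0)$, induction gives \eqref{eq:nets} with $A=2A_0$.

\textbf{Until Theorem~\ref{thm:main}, we assume that $d$ is a metric, we fix $\eta\in(0,1)$, and we take $\delta$ small in terms of $A$, $C_\mu$ and $\eta$.} The general case will follow by relabelling. In Sections \ref{sec:prelim}--\ref{sec:mra}, constants depend only on $A$, $C_\mu$ and $\eta$, and in particular not on $\delta$. When a single level $k$ is considered, we may divide $d$ by $\delta^k$ and so assume that $\delta^k=1$.

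The balls $B(\alpha,\frac12\delta^k)$, $\alpha\in\X^k$, are disjoint. By doubling, every ball contains finitely many points of $\X^k$, and a ball of radius $4A\delta^k$ contains at most $N=N(A,C_\mu)$ of them. We set
\begin{equation*}
  M:=(N+1)^2,\qquad \eps:=\frac{1}{10M}.
\end{equation*}

\subsection*{Nodal partitions}
A \emph{nodal partition} of level $k$ with constant $L\geq1$ is a family of functions $(h_\alpha)_{\alpha\in\X^k}$ on $X$, possibly changing sign, such that for all $\alpha,\beta\in\X^k$,
\begin{equation*}
  h_\alpha(\beta)=1_{\alpha=\beta},\qquad \sum_\alpha h_\alpha=1,\qquad
  \abs{h_\alpha}\leq L\,1_{B(\alpha,3A\delta^k)},\qquad \Lip h_\alpha\leq L\delta^{-k}.
\end{equation*}
Two points belong to the same \emph{cluster} of level $k$ if they are joined by a finite chain with steps shorter than $\eps\delta^k$. A cluster is \emph{small} if its diameter is less than $\delta^k$, and \emph{large} otherwise.

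\begin{lemma}\label{lem:hat}
For each $k$, there is a nodal partition $(h^k_\alpha)$ with constant $1/\eps$ such that $0\leq h^k_\alpha\leq1_{B(\alpha,2A\delta^k)}$, and $h^k_\alpha h^k_\beta=0$ on all small clusters when $\alpha\neq\beta$.
\end{lemma}

\begin{proof}
Let $\delta^k=1$. The functions
\begin{equation*}
  w_\alpha(x):=\big(1+d(x,\X^k)-d(x,\alpha)\big)_+
\end{equation*}
are $2$-Lipschitz, with $0\leq w_\alpha\leq1_{B(\alpha,2A)}$ and $w_\alpha(\beta)=1_{\alpha=\beta}$. Their sum $w$ is $4N$-Lipschitz, and $w\geq1$ since $d(x,\X^k)$ is attained. Hence $\Lip(w_\alpha/w)\leq2+4N\leq1/\eps$. On the large clusters, we set $h^k_\alpha:=w_\alpha/w$.

A small cluster $\Gamma$ contains at most one point of $\X^k$. Let $\alpha$ be this point if it exists, and otherwise any $\alpha\in\X^k$ with $d(\alpha,\Gamma)<A$. Then $\Gamma\subseteq B(\alpha,2A)$. On $\Gamma$, we set $h^k_\alpha:=1$ and $h^k_\beta:=0$ for $\beta\neq\alpha$.

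Only the Lipschitz bound for $x,y$ in different clusters remains. It holds because then $d(x,y)\geq\eps$, while $0\leq h^k_\alpha\leq1$.
\end{proof}

\section{Construction of splines by subdivision}

Any sequence of nodal partitions becomes refinable if we interpolate it on all the finer levels in turn. We shall use this twice.

\begin{lemma}\label{lem:subdiv}
For each $k\in\Z$, let $(h^k_\alpha)$ be any nodal partition of level $k$ with constant $L$. Suppose that $K\delta^{1-\eta}\leq\frac12$, where $K:=7ANL$. Then there are functions $s^k_\alpha$, $\alpha\in\X^k$, the associated \emph{splines}, with the size and regularity
\begin{equation}\label{eq:size}
  \abs{s^k_\alpha}\leq2L\,1_{B(\alpha,4A\delta^k)},\qquad
  \abs{s^k_\alpha(x)-s^k_\alpha(y)}\leq4L\Big(\frac{d(x,y)}{\delta^k}\Big)^\eta,
\end{equation}
and the interpolation, summation and refinement properties
\begin{equation}\label{eq:refine}
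  s^k_\alpha(\beta)=1_{\alpha=\beta}\quad(\beta\in\X^k),\qquad \sum_\alpha s^k_\alpha=1,\qquad
  s^k_\alpha=\sum_{\xi\in\X^{k+1}}h^k_\alpha(\xi)\,s^{k+1}_\xi.
\end{equation}
If all the $h^k_\alpha$ are nonnegative, so are the $s^k_\alpha$.
\end{lemma}

\begin{proof}
For Lipschitz $f$, let $T_kf:=\sum_\alpha f(\alpha)h^k_\alpha$. Since $\sum_\alpha h^k_\alpha=1$,
\begin{align*}
  T_kf(x)-f(x)&=\sum_\alpha\big(f(\alpha)-f(x)\big)h^k_\alpha(x),\\
  T_kf(x)-T_kf(y)&=\sum_\alpha\big(f(\alpha)-f(x)\big)\big(h^k_\alpha(x)-h^k_\alpha(y)\big).
\end{align*}
The first line is at most $3ANL\delta^k\Lip f$ in absolute value. If $d(x,y)\leq\delta^k$, only $\alpha\in B(x,4A\delta^k)$ contribute to the second, which is then bounded by $4ANL\,d(x,y)\Lip f$. If $d(x,y)>\delta^k$, it is bounded by $(1+6ANL)d(x,y)\Lip f$, by the first estimate at $x$ and $y$. Thus
\begin{equation}\label{eq:T}
  \Norm{T_kf-f}{\infty}\leq K\delta^k\Lip f,\qquad \Lip T_kf\leq K\Lip f.
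\end{equation}

Fix $k$ and $\alpha$. Let $g_{-1}:=0$, $g_0:=h^k_\alpha$, and $g_n:=T_{k+n}\,g_{n-1}$ for $n\geq1$. By \eqref{eq:T}, $\Lip g_n\leq LK^n\delta^{-k}$, and the differences $\Delta_n:=g_n-g_{n-1}$ satisfy $\Norm{\Delta_n}{\infty}\leq L(K\delta)^n\leq2^{-n}L$ for $n\geq0$. With $t:=d(x,y)/\delta^k$, it follows that
\begin{equation*}
  \abs{\Delta_n(x)-\Delta_n(y)}\leq2LK^n\min\{\delta^n,t\}\leq2L(K\delta^{1-\eta})^nt^\eta\leq2^{1-n}Lt^\eta.
\end{equation*}
Moreover, $g_n$ vanishes outside the ball of centre $\alpha$ and radius $3A(\delta^k+\delta^{k+1}+\cdots)\leq4A\delta^k$. So the uniform limit
\begin{equation*}
  s^k_\alpha:=\lim_{n\to\infty}T_{k+n}\cdots T_{k+1}h^k_\alpha=\sum_{n\geq0}\Delta_n
\end{equation*}
exists and satisfies \eqref{eq:size}.

The operators $T_j$, $j>k$, preserve the values on $\X^k$ and fix the constants. This gives the first two identities in \eqref{eq:refine}, as the sum at $x$ only involves $\alpha\in B(x,4A\delta^k)$ for every $n$. For the third, apply $T_{k+n}\cdots T_{k+2}$ to the finite sum $g_1=\sum_\xi h^k_\alpha(\xi)h^{k+1}_\xi$ and let $n\to\infty$. Finally, $T_j$ preserves nonnegativity when the $h^j_\alpha$ are nonnegative.
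\end{proof}

If $f$ is H\"older-continuous with bounded support, then $\sum_\alpha f(\alpha)s^k_\alpha-f=\sum_\alpha(f(\alpha)-f)s^k_\alpha$ and \eqref{eq:size} show that
\begin{equation}\label{eq:approx}
  \sum_\alpha f(\alpha)s^k_\alpha\longrightarrow f\quad\text{as $k\to\infty$, uniformly and with supports in a fixed ball.}
\end{equation}

\subsection*{Discrete measures}
From now on, $h^k_\alpha$ denotes the functions of Lemma~\ref{lem:hat}, and $s^k_\alpha\geq0$ their splines. The only role of these splines is to discretize $\mu$ consistently on all levels. Let $\mu_k$ be the measure on $\X^k$ which gives to $\alpha$ the mass
\begin{equation*}
  m^k_\alpha:=\int s^k_\alpha\ud\mu\eqsim V(\alpha,\delta^k);
\end{equation*}
the comparison follows from \eqref{eq:size} and $s^k_\alpha(\alpha)=1$. For $f$ as in \eqref{eq:approx} and any ball $B(x,r)$, we have
\begin{equation}\label{eq:muk}
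  \int h^k_\alpha\ud\mu_{k+1}=m^k_\alpha,\qquad
  \mu_k\big(B(x,r+4A\delta^k)\big)\geq V(x,r),\qquad
  \lim_{k\to\infty}\int f\ud\mu_k=\int f\ud\mu.
\end{equation}
Indeed, the first and third statements are the integrals of the refinement identity and of \eqref{eq:approx}. The second holds because the $s^k_\alpha$ with $\alpha\in B(x,r+4A\delta^k)$ sum to $1$ on $B(x,r)$.

\section{Orthogonal spline systems}

We come to the correction described in the Introduction. Let $\delta$ also be so small that $4A\delta\leq\eps/4$.

\begin{lemma}\label{lem:correct}
For each $k$, there is a nodal partition $(u^k_\alpha)$ of level $k$, with a constant independent of $k$ and $\delta$, such that
\begin{equation}\label{eq:uorth}
  \int u^k_\alpha u^k_\beta\ud\mu_{k+1}=m^k_\alpha\,1_{\alpha=\beta}\qquad(\alpha,\beta\in\X^k).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta^k=1$, and drop the superscript $k$ from $h_\alpha$, $u_\alpha$ and $m_\alpha$. In this proof, inner products and norms are those of $L^2(\mu_{k+1})$. Call a pair $e=\{\alpha,\beta\}$ of distinct points of $\X^k$ an \emph{edge} if $c_e:=\pair{h_\alpha}{h_\beta}>0$. For each edge, pick a point $z_e$ where $h_\alpha h_\beta>0$. Both endpoints lie in $B(z_e,2A)$, so that each $\alpha$ belongs to at most $N$ edges.

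\subsubsection*{Room near an edge}
By Lemma~\ref{lem:hat}, the cluster of $z_e$ is large. Hence some chain with steps shorter than $\eps$ starts at $z_e$ and leaves $B(z_e,\frac13)$. As $3M\eps<\frac13$, it contains points $p_1,\ldots,p_M$ with
\begin{equation*}
  3j\eps\leq d(p_j,z_e)<(3j+1)\eps.
\end{equation*}
The balls $B(p_j,\eps)$ are disjoint and lie in $B(z_e,\frac12)$. The tents $b_j:=(1-d(\cdot,p_j)/\eps)_+$ are therefore orthogonal, and \eqref{eq:muk} gives
\begin{equation}\label{eq:tent}
  \|b_j\|^2\geq\tfrac14\mu_{k+1}\big(B(p_j,\eps/2)\big)\geq\tfrac14V(p_j,\eps/4)\gtrsim m_\alpha=\int h_\alpha\ud\mu_{k+1}\geq c_e>0.
\end{equation}
Let $F_e$ be the span of these $M$ tents.

\subsubsection*{One function for each edge}
We enumerate the edges and choose, one after another, functions $f_e\in F_e$ with $\|f_e\|^2=c_e$ such that
\begin{equation*}
  f_e(\xi)=0\quad\text{and}\quad\pair{f_e}{h_\xi}=0\quad\text{for all }\xi\in\X^k,\qquad
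  \pair{f_e}{f_{e'}}=0\quad\text{for all earlier }e'.
\end{equation*}
In view of the supports, these conditions are automatic unless $\xi$, respectively both endpoints of $e'$, lie in $B(z_e,2A+1)$. This leaves at most $2N+N^2<M$ homogeneous linear equations for the $M$ coefficients of $f_e$. So there is a nonzero solution, which we normalize. By \eqref{eq:tent}, its coefficients are bounded by a constant, and hence $\sup\abs{f_e}+\Lip f_e\leq C$.

\subsubsection*{The correction}
Give one endpoint of each edge the sign $+$ and the other the sign $-$, and define accordingly
\begin{equation*}
  u_\alpha:=h_\alpha+\sum_{e\ni\alpha}\pm f_e.
\end{equation*}
The added terms vanish on $\X^k$ and outside $B(\alpha,3A)$, and they cancel in pairs in $\sum_\alpha u_\alpha$. Thus $(u_\alpha)$ is a nodal partition with a constant as claimed. For $\alpha\neq\beta$, we have $\pair{u_\alpha}{u_\beta}=c_e-\|f_e\|^2=0$ if $\{\alpha,\beta\}$ is an edge $e$, and $\pair{u_\alpha}{u_\beta}=\pair{h_\alpha}{h_\beta}=0$ if it is not. Lastly,
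\begin{equation*}
  \|u_\alpha\|^2=\|h_\alpha\|^2+\sum_{e\ni\alpha}c_e=\sum_\beta\pair{h_\alpha}{h_\beta}=\int h_\alpha\ud\mu_{k+1}=m_\alpha.\qedhere
\end{equation*}
\end{proof}

Since the constant in Lemma~\ref{lem:correct} does not depend on $\delta$, Lemma~\ref{lem:subdiv} applies to the $u^k_\alpha$ once $\delta$ is small enough. This is our last condition on $\delta$. Let $\sigma^k_\alpha$ be the resulting splines. They satisfy \eqref{eq:size}, \eqref{eq:refine} and \eqref{eq:approx} with $(\sigma,u)$ in place of $(s,h)$.

\begin{proposition}\label{prop:orth}
For each $k$, the functions $\phi^k_\alpha:=\sigma^k_\alpha/\sqrt{m^k_\alpha}$, $\alpha\in\X^k$, are orthonormal in $L^2(\mu)$.
\end{proposition}

\begin{proof}
We claim that $\int\sigma^k_\alpha\sigma^k_\beta\ud\mu_n=m^k_\alpha1_{\alpha=\beta}$ whenever $k\leq n$. For $k=n$, this is the interpolation property. If it holds on level $k+1$, then refinement and \eqref{eq:uorth} give
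\begin{equation*}
  \int\sigma^k_\alpha\sigma^k_\beta\ud\mu_n=\sum_{\xi\in\X^{k+1}}u^k_\alpha(\xi)u^k_\beta(\xi)\,m^{k+1}_\xi=m^k_\alpha1_{\alpha=\beta}.
\end{equation*}
This proves the claim. Now fix $k$ and let $n\to\infty$, using \eqref{eq:muk}.
\end{proof}

\section{Multiresolution analysis}\label{sec:mra}

From here on, inner products are those of $L^2(\mu)$. The next step is standard; compare \cite[Section 5]{AH}.

\begin{proposition}\label{prop:mra}
The closed spans $V_k$ of $\{\phi^k_\alpha\}_{\alpha\in\X^k}$ increase with $k$, and their union is dense in $L^2(\mu)$. Their intersection is $\{0\}$ if $X$ is unbounded, and consists of the constants if $X$ is bounded.
\end{proposition}

\begin{proof}
Refinement gives $V_k\subseteq V_{k+1}$. By \eqref{eq:approx}, the closure of the union contains all Lipschitz functions of bounded support. So it contains $1_F=\lim_n(1-n\,d(\cdot,F))_+$ for every bounded closed set $F$. These indicators span a dense subspace, because a finite Borel measure on a metric space is inner regular with respect to closed sets.

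If $X$ is bounded and $\delta^k>\diam X$, then $\X^k$ is a single point $\alpha$, and $\sigma^k_\alpha=1$. If $X$ is unbounded, then $\mu(X)=\infty$. Indeed, fix $x_0$ and take points $x$ with $R:=\frac12d(x,x_0)\to\infty$. Then $V(x_0,R)\lesssim V(x,R)\leq\mu(X\setminus B(x_0,R))$, and the right side would tend to $0$ if $\mu$ were finite. Now a function $f\in\bigcap_kV_k$ satisfies, almost everywhere,
\begin{equation*}
  \abs{f(x)}\leq\Norm{f}{2}\sum_\alpha\abs{\phi^k_\alpha(x)}\lesssim\frac{\Norm{f}{2}}{\sqrt{V(x,\delta^k)}}\longrightarrow0\qquad(k\to-\infty).\qedhere
\end{equation*}
\end{proof}

\section{Spline wavelets of bounded support}

It remains to find a localized orthonormal basis of $W_k:=V_{k+1}\ominus V_k$. Constants may now depend on $\delta$. By refinement and Proposition~\ref{prop:orth},
\begin{equation}\label{eq:cross}
  \pair{\phi^k_\alpha}{\phi^{k+1}_\beta}=u^k_\alpha(\beta)\sqrt{m^{k+1}_\beta/m^k_\alpha}\qquad(\alpha\in\X^k,\ \beta\in\X^{k+1}).
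\end{equation}
When $\beta\in\X^k$, this equals $t_\alpha1_{\alpha=\beta}$ with some $t_\alpha>0$. Hence the functions
\begin{equation*}
  v_\alpha:=\phi^k_\alpha+\phi^{k+1}_\alpha\in V_{k+1},\qquad\alpha\in\X^k,
\end{equation*}
are pairwise orthogonal, and $\Norm{v_\alpha}{2}^2=2(1+t_\alpha)$. If $P$ is the orthogonal projection onto their closed span, then the reflection
\begin{equation*}
  Uf:=f-2Pf=f-\sum_{\alpha\in\X^k}\frac{\pair{f}{v_\alpha}}{1+t_\alpha}\,v_\alpha
\end{equation*}
is unitary on $V_{k+1}$, and $U\phi^{k+1}_\alpha=-\phi^k_\alpha$ for $\alpha\in\X^k$. So $U$ maps this part of the basis of $V_{k+1}$ onto a basis of $V_k$. It must then map the remaining part onto an orthonormal basis of $W_k$, namely the \textbf{wavelets}
\begin{equation}\label{eq:psi}
  \psi^k_\beta:=U\phi^{k+1}_\beta
  =\phi^{k+1}_\beta-\sum_{\alpha\in\X^k}\frac{\pair{\phi^{k+1}_\beta}{\phi^k_\alpha}}{1+t_\alpha}\big(\phi^k_\alpha+\phi^{k+1}_\alpha\big),\qquad\beta\in\Y^k.
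\end{equation}

We can now drop the standing assumptions on $d$ and $\delta$. A quasi-distance is called Lipschitz-continuous if $\abs{d(x,z)-d(y,z)}\leq C\,d(x,y)$ for all $x,y,z$.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a space of homogeneous type, and let the sets $\X^k$ satisfy \eqref{eq:nets} for some $0<\delta<1\leq A$. Put $\theta:=(1+\log_2A_0)^{-1}$, or $\theta:=1$ if $d$ is Lipschitz-continuous, and let $0<\eta<\theta$. Then $L^2(\mu)$, or the orthogonal complement of the constants if $X$ is bounded, has an orthonormal basis $\psi^k_\beta$, $k\in\Z$, $\beta\in\Y^k$, with bounded support
\begin{equation}\label{eq:mainSize}
  \abs{\psi^k_\beta(x)}\leq\frac{C}{\sqrt{V(\beta,\delta^k)}}\,1_{B(\beta,C\delta^k)}(x),
\end{equation}
H\"older regularity
\begin{equation}\label{eq:mainReg}
  \abs{\psi^k_\beta(x)-\psi^k_\beta(y)}\leq\frac{C}{\sqrt{V(\beta,\delta^k)}}\Big(\frac{d(x,y)}{\delta^k}\Big)^\eta,
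\end{equation}
and mean $\int\psi^k_\beta\ud\mu=0$. Here $C$ is independent of $k,\beta,x,y$.

In particular, for any $\gamma,a>0$ and with a larger $C$, one may insert the factor $\exp(-\gamma(\delta^{-k}d(x,\beta))^a)$ on the right of \eqref{eq:mainSize}, and on the right of \eqref{eq:mainReg} when $d(x,y)\leq\delta^k$.
\end{theorem}

\begin{proof}
Suppose first that $d$ is a metric and $\delta$ is small, as above. By Proposition~\ref{prop:mra}, the space in question is $\bigoplus_kW_k$, so the functions \eqref{eq:psi} form an orthonormal basis of it. The coefficients in \eqref{eq:psi} are at most $1$ in absolute value. By \eqref{eq:cross}, they vanish except for the at most $N$ points $\alpha\in B(\beta,3A\delta^k)$. For these, $m^k_\alpha\eqsim m^{k+1}_\alpha\eqsim m^{k+1}_\beta\eqsim V(\beta,\delta^k)$. Thus \eqref{eq:mainSize} and \eqref{eq:mainReg} follow from \eqref{eq:size}. Since $\psi^k_\beta$ has bounded support and is orthogonal to $V_k$, we also have $\int\psi^k_\beta\ud\mu=\sum_\alpha\pair{\psi^k_\beta}{\sigma^k_\alpha}=0$.

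\subsubsection*{The general case}
There is a metric $\rho$ on $X$ with $d^\theta\leq\rho\leq C_0d^\theta$. If $d$ is Lipschitz-continuous, take $\rho(x,y):=\sup_z\abs{d(x,z)-d(y,z)}$. Otherwise we use Frink's lemma \cite{Fr} (see also \cite{MS,PS,Sch}): \emph{if $q\geq0$ is symmetric, vanishes exactly on the diagonal, and satisfies $q(x,y)\leq2\max\{q(x,z),q(z,y)\}$, then there is a metric $\rho$ with $q\leq\rho\leq4q$.} It applies to $q=d^\theta$ because $(2A_0)^\theta=2$.

The metric $\rho$ defines the same topology as $d$, and $\mu$ is doubling for $\rho$. For an integer $n\geq1$, the sets $\X^{nj}$, $j\in\Z$, satisfy \eqref{eq:nets} for $\rho$, with $\delta^{n\theta}$ in place of $\delta$ and $C_0A^\theta$ in place of $A$. The latter does not depend on $n$, so we may fix $n$ so large that the first case applies, with the exponent $\eta/\theta<1$. It yields one wavelet of generation $j$ for each point $\beta$ of the disjoint union
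\begin{equation*}
  \X^{n(j+1)}\setminus\X^{nj}=\bigcup_{nj\leq k<n(j+1)}\Y^k.
\end{equation*}
Call this wavelet $\psi^k_\beta$ if $\beta\in\Y^k$. Since $\rho(x,y)/\delta^{n\theta j}\eqsim(d(x,y)/\delta^k)^\theta$, its estimates in terms of $\rho$ turn into \eqref{eq:mainSize} and \eqref{eq:mainReg} in terms of the original $d$.

For the last assertion, note that the left sides in question vanish unless $d(x,\beta)\leq A_0(C+1)\delta^k$, and there the exponential factor is bounded below.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 7.1]{AH}, with the same index set and with its particular H\"older exponent. Indeed, unless $X$ is a single point, that exponent is $\log(1-\tau)/\log\delta$ with some $\tau\leq\frac12$ and $\delta<1/(2A_0)$, and so it is less than $\theta$. In a metric space we get every $\eta<1$, which is the range of \cite{HT}. The method does not reach $\eta=1$, because of the factor $K$ lost at each step in \eqref{eq:T}.
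\end{remark}

\end{document}
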